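\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ag}{\mathrm{Ag}}
\newcommand{\Act}{\mathrm{Act}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\LTL}{\ensuremath{\mathsf{LTL}}}
\newcommand{\mpay}{\mathsf{mp}}
\newcommand{\pay}{\mathsf{pay}}
\newcommand{\sat}{\mathsf{sat}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\topp}{\mathsf{top}}
\newcommand{\Lex}{\ensuremath{\mathsf{Lex}(\mathsf{LTL},\mathsf{mp})}}
\newcommand{\FSNE}{\ensuremath{\mathsf{FSNE}^{\epsilon}}}
\newcommand{\TwoExp}{\textup{2\textsc{ExpTime}}}

\title{A Short Proof for Equilibria in Games with\\
Qualitative and Quantitative Objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

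\begin{document}
\maketitle

\begin{abstract}
We consider concurrent games in which each agent cares first about a goal in
Linear Temporal Logic and second about a mean payoff. Gutierrez, Murano,
Perelli, Rubin, Steeples and Wooldridge showed that it is \TwoExp-complete to
decide whether such a game has a finite-state strict $\epsilon$ Nash
equilibrium, where deviations may use infinite memory and the outcome may be
required to satisfy a further formula. We give a short proof of their theorem
that assumes nothing about mean-payoff parity games. The lexicographic payoff
is replaced by the mean payoff plus or minus a finite bonus. This makes the
punishment game symmetric in its two players, so that an induction with a
single case provides its values and all the finite-state strategies needed.
\end{abstract}

\section{Introduction}

Game theory offers a natural way to analyse a system of self-interested
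components: one views the components as players on a finite graph and asks
what can happen when their strategies are in equilibrium~\cite{FKL10}. The
answer depends on how preferences are modelled. A formula of Linear Temporal
Logic (\LTL) can say what task an agent has to carry out, and a mean payoff can
say how efficiently it does so. Gutierrez et al.~\cite{GMPRSW21} combined the
two lexicographically, with the formula taking precedence. Their solution
concept is the finite-state strict $\epsilon$ Nash equilibrium, in which every
unilateral deviation gains less than $\epsilon$. They proved that the existence
of such an equilibrium is \TwoExp-complete.

The main difficulty is to determine how severely the other agents, using finite
memory, can punish an agent who deviates. In~\cite{GMPRSW21} this is done with
two auxiliary games. The first is a mean-payoff parity game, whose values and
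finite-state approximate strategies are imported from~\cite{CHJ05,BCHJ09}. The
second is a dual game, for which the results of~\cite{CHJ05} have to be carried
over from $\liminf$ to $\limsup$. The outcome of an equilibrium is then found by
a recursion on equivalence classes defined by multisets of cycles, adapted
from~\cite{KS88}. A further reduction handles a formula imposed on the outcome.

\paragraph{Contributions}
We prove the same theorem without any of these components. A mean-payoff parity
game assigns $-\infty$ to every play that fails the parity condition. This
discards the mean payoff of those plays, and it gives the two players different
roles. We instead add a large finite number $K$ to the mean payoff when the goal
holds, and subtract $K$ when it fails. No information is lost, and exchanging
the players yields a game of the same kind. One step of a recursion known for
mean-payoff parity games~\cite{CHJ05,BMOU11} then serves for both parities and
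both players. We prove it in full, in about a page.

The search for an outcome also becomes shorter. Its constraints are strict, so
the outcome can afford to traverse a whole strongly connected component, and
one linear program per component suffices. The formula imposed on the outcome
is just one more automaton in a product.

The upper bound uses three classical results: the translation of \LTL\ into
parity automata, the solution of ordinary mean-payoff games, and linear
programming. The lower bound uses the hardness of two-player \LTL\ games.
Nothing is quoted from~\cite{GMPRSW21} except the definitions.

The paper is organised as follows.
\begin{itemize}
\item Section~\ref{sec:games} recalls the games and the decision problems.
\item Section~\ref{sec:proof} proves the upper and lower bounds.
\item Section~\ref{sec:related} traces the ingredients to earlier work.
\item Section~\ref{sec:conclusion} concludes.
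\end{itemize}

\section{Game Structures}\label{sec:games}

We use the standard syntax and semantics of \LTL, writing $\mathsf F$,
$\mathsf G$ and $\mathsf U$ for ``eventually'', ``always'' and ``until''.

\paragraph{Arenas and Lexicographic Games}
An \emph{arena} consists of finite non-empty sets $\Ag$, $\Act$ and $\St$ of
agents, actions and states, an initial state $\iota$, and a transition function
$\tau:\St\times\Act^{\Ag}\to\St$. Elements of $\Act^{\Ag}$ are called
\emph{decisions}. A \emph{\Lex\ game} adds a labelling
$\lambda:\St\to2^{\AP}$ by atomic propositions and, for each agent $a$, a weight
function $\kappa_a:\St\to\mathbb Z$ and an \LTL\ goal $\gamma_a$.

\paragraph{Executions and Payoffs}
A \emph{path} of the arena is a sequence $\pi=s_0\delta_0s_1\delta_1\cdots$ with
$s_{i+1}=\tau(s_i,\delta_i)$. It is an \emph{execution} if $s_0=\iota$. We write
$\pi\models\varphi$ if $\lambda(s_0)\lambda(s_1)\cdots$ satisfies $\varphi$. The
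payoff of agent $a$ is $\pay_a(\pi)=(\sat_a(\pi),\mpay_a(\pi))$, where
$\sat_a(\pi)$ is $\top$ if $\pi\models\gamma_a$ and $\bot$ otherwise, and
\[
\mpay_a(\pi)=\liminf_{\ell\to\infty}\frac1\ell\sum_{i<\ell}\kappa_a(s_i).
\]
Payoffs are ordered lexicographically by $\prec$, with $\bot$ below $\top$. We
write $(x,y)+\epsilon$ for $(x,y+\epsilon)$.

\paragraph{Strategies}
A \emph{strategy} maps finite sequences of decisions to actions. It is
\emph{finite-state} if a finite automaton with output computes it. A profile
$\vec\sigma$, consisting of one strategy per agent, generates an execution
$\pi_{\vec\sigma}$. The profile $(\vec\sigma_{-a},\sigma'_a)$ is obtained by
replacing the strategy of $a$ with $\sigma'_a$.

\paragraph{Strict $\epsilon$ Nash equilibria}
Let $\epsilon\ge0$. A profile $\vec\sigma$ is a \emph{strict $\epsilon$ Nash
equilibrium} if
\begin{equation}\label{eq:ne}
\pay_a(\pi_{(\vec\sigma_{-a},\sigma'_a)})\prec\pay_a(\pi_{\vec\sigma})+\epsilon
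\end{equation}
for every agent $a$ and every strategy $\sigma'_a$, finite-state or not, with
$\pi_{(\vec\sigma_{-a},\sigma'_a)}\ne\pi_{\vec\sigma}$. We write $\FSNE(G)$ for
the set of such equilibria of $G$ that consist of finite-state strategies.

\begin{remark}
The wording in~\cite{GMPRSW21} requires~\eqref{eq:ne} for all
$\sigma'_a\ne\sigma_a$. For $\epsilon>0$ this is equivalent, because a deviation
that leaves the execution unchanged satisfies~\eqref{eq:ne} automatically. It is
also equivalent when $|\Act|=1$. For $\epsilon=0$ and $|\Act|\ge2$ that wording,
taken literally, admits no equilibrium, since an agent can alter its strategy on
a history that never occurs. So our upper bound covers both readings for all
$\epsilon\ge0$. Our lower bound covers both for every $\epsilon>0$, which is the
range used for hardness in~\cite{GMPRSW21}.
\end{remark}

\paragraph{Decision Problems}
The input is a game $G$ and a rational $\epsilon\ge0$, with numbers in binary.
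\begin{itemize}
\item \emph{\FSNE-emptiness} asks whether $\FSNE(G)\ne\emptyset$.
\item \emph{\FSNE-existence} also takes an \LTL\ formula $\Phi$, and asks
whether $\pi_{\vec\sigma}\models\Phi$ for some $\vec\sigma\in\FSNE(G)$.
\end{itemize}
The first problem is the special case $\Phi=\mathsf{true}$ of the second.

\section{FSNE$^\epsilon$-Existence and FSNE$^\epsilon$-Emptiness are
2ExpTime-complete}\label{sec:proof}

\begin{theorem}\label{thm:upper}
\FSNE-existence, and hence \FSNE-emptiness, is in \TwoExp.
\end{theorem}

The proof has four steps. Section~\ref{sec:bonus} turns payoffs into numbers,
and Section~\ref{sec:zerosum} solves zero-sum games with these payoffs.
Section~\ref{sec:char} uses the resulting values to describe the outcomes of
equilibria, and Section~\ref{sec:lp} finds such outcomes.
Section~\ref{sec:together} assembles the algorithm and proves the matching
lower bound.

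\subsection{Replacing \LTL\ Objectives by a Finite Bonus}\label{sec:bonus}

A deterministic parity automaton assigns an integer \emph{priority} to each of
its states. It accepts a word if the largest priority occurring infinitely
often in the run is even.

\begin{fact}[\cite{VW94,Pit07}]\label{fact:dpw}
From an \LTL\ formula of length $n$ one can construct, in time $2^{2^{O(n)}}$, a
deterministic parity automaton for its models with $2^{2^{O(n)}}$ states and
$2^{O(n)}$ priorities.
\end{fact}

Put $\gamma_0=\Phi$ and $J=\Ag\cup\{0\}$, where $0\notin\Ag$. For $j\in J$ take
an automaton for $\gamma_j$, with states $Q_j$ and transition function
$\Delta_j$. Form the product arena with states $S=\St\times\prod_{j\in J}Q_j$, in
which a decision $\delta$ leads from $(s,(q_j)_j)$ to
$(\tau(s,\delta),(\Delta_j(q_j,\lambda(s)))_j)$. It starts in the tuple of initial
states. It inherits the weights $\kappa_a$ from the arena and a priority
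function $\rho_j$ from each automaton.

The two arenas have the same strategies. Their executions correspond one to
one, being determined by their decisions. From now on we work in the product,
keeping the names $\iota$ and $\tau$. Let $\topp_j(\pi)$ be the largest
$\rho_j$-priority occurring infinitely often on a path $\pi$. An execution
satisfies $\gamma_j$ exactly when $\topp_j(\pi)$ is even. A \emph{lasso} is an
ultimately periodic execution of the product. Every finite-state profile
generates a lasso.

Let $W$ be the largest absolute value of a weight, and define
\[
K=W+\lceil\epsilon\rceil+1,\qquad b(p)=(-1)^pK,\qquad
u_a(\pi)=b(\topp_a(\pi))+\mpay_a(\pi).
\]
The \emph{utility} $u_a(\pi)$ does not change when a finite prefix of $\pi$ is
removed.

\begin{lemma}\label{lem:bonus}
For executions $\pi$ and $\pi'$, we have $\pay_a(\pi')\prec\pay_a(\pi)+\epsilon$
if and only if $u_a(\pi')<u_a(\pi)+\epsilon$.
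\end{lemma}

\begin{proof}
If the executions agree on $\gamma_a$, the bonuses cancel. Otherwise the utility
of the one that satisfies $\gamma_a$ exceeds that of the other by at least
$2K-2W>\epsilon$. Both inequalities then hold exactly when that one is $\pi$.
\end{proof}

\subsection{Two-Agent Zero-Sum Games with a Bonus}\label{sec:zerosum}

A \emph{weighted graph} is a finite directed graph in which every vertex $v$ has
a successor, a weight $w(v)\in\mathbb Z\cap[-W,W]$ and a priority. For an
infinite path $\pi=v_0v_1\cdots$ whose largest recurring priority is $p$, put
\[
u^-(\pi)=b(p)+\liminf_{\ell\to\infty}\frac1\ell\sum_{i<\ell}w(v_i),\qquad
u^+(\pi)=b(p)+\limsup_{\ell\to\infty}\frac1\ell\sum_{i<\ell}w(v_i).
\]

\begin{lemma}\label{lem:graph}
The following hold in every weighted graph.
\begin{enumerate}
\item[(a)] If all simple cycles have mean weight at least $m$, then there is a
constant $C$ such that every path on $\ell$ vertices has total weight at least
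$m\ell-C$. The same holds with ``at most $m$'' and ``at most $m\ell+C$''.
\item[(b)] On the infinite paths from a given vertex, $u^-$ attains a maximum.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Delete simple cycles from the path until no vertex repeats. The deleted
vertices have mean weight at least (at most) $m$, and boundedly many remain.

(b) Consider the paths whose set of recurring vertices is a given set $X$, and
suppose there is one. Then $X$ is reachable and strongly connected. Let $c$ be
a simple cycle in $X$ of largest mean weight $m$. By (a), all these paths have
lower limit average at most $m$, and they share the same bonus. One of them has
limit average $m$: go to $c$, and for $k=1,2,\dots$ traverse $c$ exactly $k$
times and then a fixed closed walk in $X$ through all of $X$. There are finitely
many sets $X$, so the maximum exists.
\end{proof}

A \emph{zero-sum game} is a weighted graph whose vertices are divided between
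players Max and Min. The owner of the current vertex chooses the next one, and
the resulting infinite path is a \emph{play}. A strategy is \emph{finite-state}
if a finite automaton reading the play computes it, and \emph{positional} if it
depends only on the current vertex. We use the following result, in which
priorities play no part.

\begin{fact}[\cite{EM79,ZP96}]\label{fact:mpg}
In a game with $N$ vertices one can compute, in time polynomial in $N$ and $W$,
a rational $\mu(v)$ with denominator at most $N$ for each vertex $v$, such that
the following holds. From $v$, Max has a positional strategy that keeps the
lower limit average weight at least $\mu(v)$, and Min has a positional strategy
that keeps the upper limit average weight at most $\mu(v)$.
\end{fact}

A player's \emph{attractor} of a set $X$ is the set of vertices from which that
player can force a visit to $X$. It is computable in polynomial time, and a
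positional strategy forces the visit in fewer than $N$ moves. Its complement
induces a subgame, possibly empty, which that player has no edge to leave.

Say that Max \emph{secures} a number $r$ from $v$ if, for every $\eta>0$, he has
a finite-state strategy all of whose plays from $v$ satisfy $u^-\ge r-\eta$. Min
\emph{secures} $r$ from $v$ if she can likewise guarantee $u^+\le r+\eta$.

\begin{proposition}\label{prop:value}
In a zero-sum game $H$ with $N$ vertices and $D$ priorities, each vertex $v$ has
a rational value $\val(v)$ that both players secure from $v$. The values can be
computed in time $(N+1)^D\cdot\mathrm{poly}(N,W,\log K)$.
\end{proposition}

\begin{proof}
We use induction on $N$, the empty game being trivial. Exchanging the players,
negating the weights and adding $1$ to all priorities turns $(u^-,u^+)$ into
$(-u^+,-u^-)$. The statement is invariant under this change, so we may assume
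that the largest priority $d$ is even.

Let $B$ be Max's attractor of the vertices of priority $d$. By induction the
subgame $H'=H\setminus B$ has values $\val'$. Take $\mu$ from
Fact~\ref{fact:mpg} applied to $H$, and let
\[
r=\min\bigl(\{\mu(v)+K: v\in H\}\cup\{\val'(v):v\in H'\}\bigr).
\]
Let $x$ be a vertex at which this minimum is attained.

\medskip\noindent\emph{Claim 1. Min secures $r$ from $x$.}
If $r=\mu(x)+K$, she uses her strategy from Fact~\ref{fact:mpg}, since the bonus
never exceeds $K$. If $r=\val'(x)$, she uses her strategies in $H'$, which Max
cannot leave.

\medskip\noindent\emph{Claim 2. Max secures $r$ from every vertex.}
Fix $\eta>0$ and put $m=r-K-\eta$. For each vertex $v$, Fact~\ref{fact:mpg} gives
Max a strategy $f_v$ whose plays from $v$ have lower limit average at least
$\mu(v)\ge m+\eta$. For each $v\in H'$ he has a finite-state strategy $g_v$ in
$H'$ whose plays from $v$ satisfy $u^-\ge r-\eta$. As the bonus never exceeds
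$K$, those plays have lower limit average at least $m$.

For each of these strategies, consider the finite graph of pairs (vertex,
memory state) that it can reach from $v$. Any cycle of that graph can be
repeated forever, so its mean weight is at least $m+\eta$ in the case of $f_v$,
and at least $m$ in the case of $g_v$. Define the \emph{surplus} of a sequence
of moves as the sum of $w(y)-m$ over the vertices $y$ from which the moves are
made. By Lemma~\ref{lem:graph}(a) there is one constant $C$ such that
\begin{itemize}
\item the first $\ell$ moves under $f_v$ from $v$ have surplus at least
$\eta\ell-C$;
\item the moves under $g_v$ from $v$, up to any point no later than the first
entry into $B$, have surplus at least $-C$;
\item any $N$ or fewer moves have surplus at least $-C$.
\end{itemize}
Choose an integer $L\ge1$ with $\eta L\ge3C$. Max plays in rounds of three
phases. In each phase $v$ denotes the vertex at which that phase begins.
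\begin{enumerate}
\item Follow $f_v$ for $L$ moves.
\item If $v\notin B$, follow $g_v$ until the play enters $B$, which may be never.
\item Force a visit to priority $d$, in fewer than $N$ moves.
\end{enumerate}
This strategy is finite-state. A complete round has surplus at least
$\eta L-3C\ge0$, and an initial part of a round has surplus at least $-3C$.
Hence every prefix of a play has surplus at least $-3C$, and the lower limit
average is at least $m$. If infinitely many rounds are completed, then $d$
recurs, so $u^-\ge K+m=r-\eta$. Otherwise a suffix of the play follows some
$g_v$ inside $H'$, and again $u^-\ge r-\eta$. This proves Claim~2.

\medskip
Now let $A$ be Min's attractor of $\{x\}$. By induction the subgame
$H''=H\setminus A$ has values $\val''$. Define
\[
\val(v)=\begin{cases}
r&\text{if }v\in A,\\
\max\{r,\val''(v)\}&\text{if }v\notin A.
\end{cases}
\]
Max secures $r$ everywhere by Claim~2. From $v\notin A$ he also secures
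$\val''(v)$, because Min cannot leave $H''$. Min secures $r$ from $A$ by forcing
a visit to $x$ and using Claim~1. From $v\notin A$ she follows her strategy for
$H''$, and switches to securing $r$ if the play ever enters $A$. So both players
secure $\val(v)$.

It remains to count the recursive calls on non-empty games. The sequence
$H,H'',(H'')'',\dots$ has at most $N$ non-empty members, and each makes one
further call on a game with fewer than $D$ priorities. The number $R(D)$ of
calls therefore satisfies $R(0)=0$ and $R(D)\le N(1+R(D-1))$, which gives
$1+R(D)\le(N+1)^D$. Each call computes two attractors and applies
Fact~\ref{fact:mpg} once. Every value is a mean-payoff value of a subgame plus
or minus $K$, so all numbers have polynomial length.
\end{proof}

\subsection{Reducing Equilibrium Finding to Path Finding}\label{sec:char}

For each agent $a$ we define a zero-sum game $H_a$. Min owns the states $s\in S$.
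From $s$ she chooses a joint action $\beta\in\Act^{\Ag\setminus\{a\}}$ and moves
to a vertex $(s,\beta)$ of Max. He then chooses an action for $a$, completing
$\beta$ to a decision $\delta$, and moves to $\tau(s,\delta)$. Both $s$ and
$(s,\beta)$ have weight $\kappa_a(s)$ and priority $\rho_a(s)$. A path of the
arena thus corresponds to a play of $H_a$ in which each weight and priority
appears twice in a row. So $u_a$ of the path equals $u^-$ of the play. Let
$\val_a(s)$ be the value of $s$ in $H_a$.

An \emph{$a$-variant} of a decision $\delta$ is a decision that differs from
$\delta$ in the action of $a$ and nowhere else.

\begin{proposition}\label{prop:char}
A lasso $\pi=s_0\delta_0s_1\delta_1\cdots$ is generated by some
$\vec\sigma\in\FSNE(G)$ if and only if
\begin{equation}\label{eq:char}
\val_a(\tau(s_i,\delta'))<u_a(\pi)+\epsilon
\end{equation}
for every agent $a$, every $i\ge0$ and every $a$-variant $\delta'$ of $\delta_i$.
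\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bonus} we may compare utilities in place of payoffs.

Suppose $\vec\sigma\in\FSNE(G)$ generates $\pi$. Fix $a$, $i$ and $\delta'$, and
put $s'=\tau(s_i,\delta')$. Consider the executions whose decisions begin with
$\delta_0\cdots\delta_{i-1}\delta'$ and in which all agents other than $a$ follow
$\vec\sigma$. Each differs from $\pi$ and is generated by some deviation of $a$.
Their suffixes from $s'$ correspond to the paths from a single vertex of a
weighted graph, whose vertices record the current state and the memory states
of the other agents. By Lemma~\ref{lem:graph}(b), one of these executions has
largest utility $r$ for $a$. Since $\vec\sigma$ is an equilibrium,
$r<u_a(\pi)+\epsilon$.

The other agents' strategies are deterministic, so $a$ can predict their next
joint action and answer it as any given strategy of Max in $H_a$ would. Max
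secures $\val_a(s')$, so $r\ge\val_a(s')-\eta$ for all $\eta>0$. This
gives~\eqref{eq:char}.

Conversely, suppose~\eqref{eq:char} holds. It involves finitely many pairs
$(a,s')$ with $s'=\tau(s_i,\delta')$, so there is an $\eta>0$ with
$\val_a(s')+\eta<u_a(\pi)+\epsilon$ for all of them. For each pair fix a
finite-state strategy of Min in $H_a$ that guarantees $u^+\le\val_a(s')+\eta$
from $s'$.

Let all agents follow $\pi$ until some decision departs from it. If that
decision is an $a$-variant of the prescribed one and leads to $s'$, then from
that point each agent other than $a$ simulates the strategy fixed for $(a,s')$
and plays its own component of Min's choices. In all remaining cases agents
play a fixed action. This profile generates $\pi$. It is finite-state, because
a position in the lasso, the current state and the memory of Min's strategy can
all be tracked from the decisions. A deviation of $a$ that changes the execution
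first does so by an $a$-variant, leading to some $s'$. It therefore has utility
at most $\val_a(s')+\eta<u_a(\pi)+\epsilon$.
\end{proof}

\subsection{Path Finding by Linear Programming}\label{sec:lp}

We regard a set $T\subseteq S\times\Act^{\Ag}$ as a multigraph on $S$, in which
$(s,\delta)$ is an edge from $s$ to $\tau(s,\delta)$. Let $D$ bound the number of
priorities of each $\rho_j$. Recall that feasibility of a system of rational
linear inequalities is decidable in polynomial time, and that a feasible system
has a rational solution~\cite{Sch86}.

\begin{proposition}\label{prop:lp}
Given $T$ and rationals $(z_a)_{a\in\Ag}$, one can decide whether some lasso
$\pi$ with all edges in $T$ satisfies $\pi\models\Phi$ and $z_a<u_a(\pi)+\epsilon$
for all $a$. The time needed is $D^{|J|}$ times a polynomial in the size of the
product game, $z$ and $\epsilon$.
\end{proposition}

\begin{proof}
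Enumerate the tuples $p=(p_j)_{j\in J}$ with $p_j\in\rho_j(S)$ and $p_0$ even.
For each $p$, restrict $T$ to the states $s$ that are reachable from $\iota$ in
$T$ and satisfy $\rho_j(s)\le p_j$ for all $j$. Consider each strongly connected
component $X$ of this restriction that contains an edge and, for every $j$, a
state of $\rho_j$-priority $p_j$. For an edge $e=(s,\delta)$ of $X$ put
\[
c_a(e)=\kappa_a(s)+b(p_a)+\epsilon-z_a .
\]
Suppose the cycle of a lasso $\pi$ lies in $X$, has largest priorities $p$, and
uses each edge $e$ exactly $y_e$ times. Then
\begin{equation}\label{eq:avg}
u_a(\pi)+\epsilon-z_a=\frac{\sum_e c_a(e)\,y_e}{\sum_e y_e}.
\end{equation}
We accept if, for some $p$ and $X$, the following system in variables $x_e$,
indexed by the edges of $X$, is feasible:
\[
x_e\ge1\ \ (\text{all }e),\qquad
\sum_{e\text{ into }s}x_e=\sum_{e\text{ out of }s}x_e\ \ (s\in X),\qquad
\sum_e c_a(e)\,x_e\ge1\ \ (a\in\Ag).
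\]

Suppose a suitable lasso exists, and put $p_j=\topp_j(\pi)$. Its cycle lies in
one of the components $X$ considered for $p$. By~\eqref{eq:avg}, its edge counts
$y$ satisfy $\sum_e c_a(e)y_e>0$ for all $a$. Let $y'$ be the edge counts of a
closed walk in $X$ through all edges of $X$. Then $My+y'$ solves the system for
all large $M$.

Conversely, if the system is feasible, scale a rational solution up to an
integer solution $x$. Take $x_e$ copies of each edge $e$. The resulting
multigraph is strongly connected and has equal in- and out-degrees, so it has
an Euler tour. The tour visits all of $X$, so its largest priorities are $p$.
Reach it from $\iota$ within $T$ and repeat it forever. This lasso satisfies
$\Phi$ because $p_0$ is even, and it satisfies the inequalities
by~\eqref{eq:avg}.
\end{proof}

\subsection{Assembling the Proof}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
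Build the product and compute all values $\val_a(s)$ by
Proposition~\ref{prop:value}. Enumerate the vectors $z$ with
$z_a\in\val_a(S)\cup\{-W-K-1\}$. For each, let $T_z$ be the set of pairs
$(s,\delta)$ such that $\val_a(\tau(s,\delta'))\le z_a$ for every agent $a$ and
every $a$-variant $\delta'$ of $\delta$.

A lasso $\pi$ satisfies~\eqref{eq:char} if and only if, for some such $z$, it
has all its edges in $T_z$ and $z_a<u_a(\pi)+\epsilon$ for all $a$. The ``if''
direction is immediate. For ``only if'', take $z_a$ to be the largest left-hand
side of~\eqref{eq:char} for agent $a$. If there are no variants, take
$z_a=-W-K-1$, which lies below every utility. Every finite-state profile
generates a lasso. So by Proposition~\ref{prop:char}, the answer is positive
exactly when the test of Proposition~\ref{prop:lp} succeeds on some $(T_z,z)$.

Let $n$ be the length of the input. Then $|J|\le n+1$, and $D$, $W$ and $K$ are
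at most $2^{O(n)}$. The product and the games $H_a$ have size $2^{2^{O(n)}}$.
The values are therefore computed in time
$\bigl(2^{2^{O(n)}}\bigr)^{D+O(1)}=2^{2^{O(n)}}$. There are at most $(|S|+1)^n$
vectors $z$, and each is tested in time $2^{2^{O(n)}}$.
\end{proof}

For the lower bound we use \emph{\LTL\ games}. Such a game consists of a finite
graph without dead ends, an initial vertex $v_0$ and a formula $\varphi$. The
vertex set $V$ is labelled by atomic propositions and divided between players
1 and~2.

\begin{fact}[\cite{Ros92,ALM03,BL69}]\label{fact:hard}
It is \TwoExp-hard to decide whether player 1 can force the play from $v_0$ to
satisfy $\varphi$. If he cannot, then player 2 has a finite-state strategy that
forces $\neg\varphi$.
\end{fact}

\begin{theorem}\label{thm:lower}
For every fixed $\epsilon\ge0$, \FSNE-emptiness, and hence \FSNE-existence, is
\TwoExp-hard, even with two agents and weights in $\{0,1\}$.
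\end{theorem}

\begin{proof}
Given an \LTL\ game, build an arena with agents 1 and 2, actions
$0,\dots,|V|$, and states $V\cup\{\iota,t_1,t_2\}$. At a vertex of $V$ the
owner's action selects a successor, each successor being selected by some
action. The states $t_1$ and $t_2$ are sinks. At $\iota$ the next state is given
by
\[
\begin{array}{l|cc}
&\text{agent 2 plays }0&\text{agent 2 does not}\\\hline
\text{agent 1 plays }0&\iota&t_1\\
\text{agent 1 does not}&v_0&t_2
\end{array}
\]
Both agents have weight $1$ at $\iota$ and $0$ elsewhere. Using fresh atoms
$\iota$, $t_1$, $t_2$ for the three new states and a fresh atom $g$ that holds
exactly on $V$, set
\[
\gamma_1=\mathsf F\,t_1\vee\bigl(\iota\mathbin{\mathsf U}(g\wedge\varphi)\bigr),
\qquad
\gamma_2=\mathsf G\,\iota\vee\mathsf F\,t_2 .
\]
We show that an equilibrium exists exactly when player 1 cannot force
$\varphi$. This suffices, as \TwoExp\ is closed under complement.

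Suppose player 1 cannot force $\varphi$. Let both agents play $0$, except that
agent 2 follows a finite-state strategy forcing $\neg\varphi$ once $V$ is
entered. The execution stays at $\iota$, with payoffs $(\bot,1)$ and $(\top,1)$.
A deviation that changes the execution enters $v_0$ if made by agent 1, and
$t_1$ if made by agent 2. In both cases the deviator receives $(\bot,0)$. So the
profile is a finite-state strict $\epsilon$ Nash equilibrium.

Conversely, in an equilibrium no agent with an unsatisfied goal can satisfy it
by deviating. Agent 2 can always satisfy $\gamma_2$, by playing at $\iota$ the
action that agent 1 is about to play. So the execution stays at $\iota$ or
enters $t_2$. It does not enter $t_2$, since agent 1 could play $0$ at that step
and reach $t_1$. Hence it stays at $\iota$, the goal $\gamma_1$ fails, and the
first action of agent 2 is $0$. If player 1 could force $\varphi$, then agent 1
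could move to $v_0$ and satisfy $\gamma_1$, a contradiction.
\end{proof}

\section{Related Work}\label{sec:related}

The \TwoExp-completeness result is due to Gutierrez et al.~\cite{GMPRSW21},
who extended their earlier work on B\"uchi goals~\cite{GMPRW17}. Theirs is the
only previous proof known to us. We keep its overall plan: pass to parity
automata, compute punishment values, and search for a lasso. The description of
equilibria by punishment values, of which Proposition~\ref{prop:char} is a
version, follows that paper and the treatment of mean-payoff games by Ummels and
Wojtczak~\cite{UW11}. Both papers also use small games without an equilibrium to
exclude unwanted outcomes, as we do in Theorem~\ref{thm:lower}.

Mean-payoff parity games were introduced by Chatterjee, Henzinger and
Jurdzi\'nski~\cite{CHJ05}, whose strategies already alternate between earning
weight and visiting a good priority. The closest antecedent of
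Proposition~\ref{prop:value} is the algorithm of Bouyer, Markey, Olschewski and
Ummels~\cite{BMOU11}, which builds on the recursion of McNaughton and
Zielonka~\cite{McN93,Zie98}. Our step of taking the least value, removing an
attractor and taking a maximum is the even-priority case of their algorithm.
Lemma~\ref{lem:graph}(b) is their argument for one-player games. Finite-state
approximations of optimal strategies appear in~\cite{BCHJ09,CD12}, and encoding a
lexicographic order with a large constant is a standard device, used for
mean-payoff vectors in~\cite{BCHJ09}. What we add is the observation that a
finite bonus makes the odd case the mirror image of the even case. A single
argument then covers satisfied and unsatisfied goals, lower and upper limits,
and finite memory for both players.

Linear programs over edge counts go back at least to Kosaraju and
Sullivan~\cite{KS88}, and are standard for several mean payoffs at
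once~\cite{UW11,VCDHRR15}. Spending a positive margin to connect cycles is also
a familiar idea. Here it removes the need for the recursion of~\cite{KS88}.

Other combinations of \LTL\ with mean payoff include the synthesis problem of
Bohy et al.~\cite{BBFR13} and the recent strategic logic of Najib~\cite{Naj26}.
Both rely on the existing theory of mean-payoff parity or energy parity games.
A recent preprint gives a quasipolynomial algorithm for mean-payoff parity
games~\cite{OAI26}. No such speed is needed here, since an exponent linear in the
number of priorities is already within \TwoExp.

\section{Conclusion}\label{sec:conclusion}

Theorems~\ref{thm:upper} and~\ref{thm:lower} show that \FSNE-existence and
\FSNE-emptiness are \TwoExp-complete. With the goal expressed as a finite
bonus, the punishment game needs only ordinary mean-payoff games and one
symmetric induction.

The strict inequality in the definition of equilibrium supplies a margin in two
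places. It allows punishments to be only nearly optimal in
Proposition~\ref{prop:char}, and it allows the outcome to tour a whole component
in Proposition~\ref{prop:lp}. Both steps would have to change for non-strict
equilibria, which were left open in~\cite{GMPRSW21} and are not treated here. Nor
have we revisited the separate \textsc{np} bound stated there for goals given
directly as parity conditions.

\end{document}
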